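\documentclass[a4paper]{amsart}
\usepackage{amssymb, booktabs, xcolor}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Prod}{\mathcal{A}}

\title[Classification of $k$-regular simple modules]{A combinatorial classification of $k$-regular simple modules for ordinary and higher Nakayama algebras}
\author{Claude}
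\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $k$-regular simple modules of Nakayama algebras, and of the higher Nakayama algebras of Jasso and K\"ulshammer, for every $k\geq1$.
This extends the classification of Marczinzik, Rubey and Stump, which covers ordinary Nakayama algebras and $k\leq2$.
It also determines the exact structures on the category of finitely generated projective modules over a higher Nakayama algebra.
For ordinary Nakayama algebras, a single bijection to Dyck paths turns the $k$-regular simple modules into explicit patterns for all $k$ at once.
We derive generating functions and sharp bounds for their number, and we show that finitely many local patterns suffice exactly when $k\leq4$.
\end{abstract}

\maketitle

\section{Introduction}

\Dfn{Nakayama algebras} are the finite-dimensional algebras over which every indecomposable module has a unique composition series.
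Jasso and K\"ulshammer~\cite{JK} extended each of them to a sequence of \Dfn{higher Nakayama algebras} $A^{(d)}$, $d\geq1$, whose first term is the original algebra.
In this article we determine the $k$-regular simple modules of all these algebras.
The case $k=2$ is of particular interest, because by Enomoto~\cite{En} it governs the exact structures on the category of finitely generated projective modules.

Marczinzik, Rubey and Stump~\cite{MRS} settled the case $d=1$, $k\leq2$.
Their main theorem is a bijection from linear Nakayama algebras to Dyck paths that turns $1$-regular simple modules into $1$-rises and $2$-regular simple modules into $2$-hills.
They gave a version for certain cyclic Nakayama algebras, and proposed higher Nakayama algebras as a next class to study.
This leads to three questions:
\begin{enumerate}
\item Which simple modules are $k$-regular, for arbitrary $k$ and $d$?
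\item How many $k$-regular simple modules can a Nakayama algebra have, and how is this number distributed?
\item Is there, for every $k$, a local statistic on Dyck paths that plays the role of $1$-rises and $2$-hills?
\end{enumerate}

Section~\ref{sec:prelim} introduces the algebras and the associated trees and paths.
Our main results are in Section~\ref{sec:reg}.
Theorem~\ref{thm:main} answers the first question for every Kupisch series.
It shows that $k$-regular simple modules occur precisely when $d\mid k$ or $d+1\mid k+1$, and it yields all exact structures.
For $d=1$ we translate the answer into trees (Theorem~\ref{thm:forest}) and Dyck paths (Theorem~\ref{thm:Dyck}), and obtain the results on the second question that are listed in Table~\ref{tab:enum}.
Section~\ref{sec:local} shows that the answer to the third question is negative for every $k\geq5$ (Theorem~\ref{thm:local}).
There we also prove a symmetry of $1$-regular simple modules and $1$-rises that was observed in~\cite[Section~3.2.1]{MRS} (Theorem~\ref{thm:sym}).
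Our generating functions treat one $k$ at a time. They are restricted to $d=1$ and, for odd $k$, to finite global dimension.

\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
Number of $k$-regular simples & $k=2j-1$ & $k=2j$\\
\midrule
maximum, linear quiver (Cor.~\ref{cor:Lbound}) & $\lfloor (n-j)/j\rfloor$ & $\lfloor (n-j)/(j+1)\rfloor$\\
maximum, cyclic quiver (Cor.~\ref{cor:Cbound}) & $\lfloor (n-1)/j\rfloor$ & $\lfloor n/(j+1)\rfloor$\\
asymptotic mean, linear quiver (Cor.~\ref{cor:mean}) & $n/(j4^j)$ & $j/4^j$\\
distribution & \multicolumn{2}{l}{Theorems~\ref{thm:Lgf} and~\ref{thm:Cgf}}\\
\bottomrule
\end{tabular}
\medskip
\caption{Results for Nakayama algebras with $n\geq j$ simple modules.}
\label{tab:enum}
\end{table}

The closest work on larger $k$ is due to Shen~\cite{Sh2}.
Confirming a conjecture of Kl\'asz, Kleinau and Marczinzik~\cite{KKM}, he proved that simple modules of odd grade over Auslander--Gorenstein Nakayama algebras are regular.
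Computing syzygies by iterating $i\mapsto i+c_i$ goes back to Gustafson~\cite{Gus} and underlies Ringel's resolution quiver~\cite{Rin}, which Xing~\cite{Xing} adapted to higher Nakayama algebras.
We take the ordered tree of a linear Nakayama algebra from~\cite{KMMRS}, where it is used to compute projective dimensions.
Its periodic version, with its vertebrae and its left and right vertices, is taken from~\cite{GHJMRS}.

\section{Preliminaries}
\label{sec:prelim}

We work with right modules over quiver algebras over a field $\FF$.
A \Dfn{Kupisch series} $[c_0,\dots,c_{n-1}]$ is an $n$-periodic sequence $(c_i)_{i\in\ZZ}$ of positive integers with $c_i\leq c_{i+1}+1$.
It defines an algebra with simple modules $S_i$, $i\in\ZZ/n\ZZ$, in which the projective cover of $S_i$ is uniserial with composition factors $S_i,\dots,S_{i+c_i-1}$.
As in~\cite{MRS}, we speak of an \Dfn{$n$-CNakayama algebra} if all $c_i\geq2$, and of an \Dfn{$n$-LNakayama algebra} if $c_{n-1}$ is the only entry $1$ in the period.
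The set $\Prod_n$ of all series with $c_{n-1}=1$ corresponds to the ordered products of LNakayama algebras with $n$ simple modules in total.

The function $f(i)=i+c_i$ is weakly increasing.
We call an integer $i$ \Dfn{last} if $f(i)<f(i+1)$.

\begin{definition}
For $k\geq1$, a simple $A$-module $S$ is \Dfn{$k$-regular} if $\pd S=k$, $\Ext^i_A(S,A)=0$ for $i<k$, and $\dim\Ext^k_A(S,A)=1$.
We write $\reg_k(A)$ for the number of $k$-regular simple modules.
\end{definition}

By~\cite[Theorem~3.7]{En}, the exact structures on the category of finitely generated projective $A$-modules are in bijection with the sets of $2$-regular simple modules.

\subsection{Higher Nakayama algebras}

Fix $d\geq1$ and put $F(i)=f(i)+d-1$. For $\lambda\in\ZZ^d$ consider the box
\[
B(\lambda)=[\lambda_1,\lambda_2)\times\dots\times[\lambda_{d-1},\lambda_d)\times[\lambda_d,F(\lambda_1))\subset\ZZ^d .
\]
It is non-empty exactly when $\lambda$ belongs to $V=\{\lambda:\lambda_1<\dots<\lambda_d<F(\lambda_1)\}$, and it is contained in $V$.
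Take the linear category with objects $V$ and basis $p_{\lambda\mu}$, $\mu\in B(\lambda)$, where $p_{\lambda\mu}p_{\mu\nu}$ is $p_{\lambda\nu}$ if $\nu\in B(\lambda)$ and zero otherwise.
The algebra $A^{(d)}$ is its orbit algebra under translation by $(n,\dots,n)$.
This is the algebra of~\cite{JK}, after replacing $\lambda_j$ by $\lambda_j-j+1$ and reversing the order of $\ZZ$.

We compute with modules over the category.
The projective $P_\lambda$ is one-dimensional on $B(\lambda)$ and zero elsewhere, and we put $P_\lambda=0$ for $\lambda\notin V$.
Pushing down to $A=A^{(d)}$ is exact and preserves indecomposable projectives, and
\[
\Ext^i_A(S_\lambda,A)=\bigoplus_{\mu\in V}\Ext^i(S_\lambda,P_\mu).
\]
If $\nu\leq\nu'\leq\mu$ componentwise and $\mu\in B(\nu)$, then $\nu'\in B(\nu)$ and $\mu\in B(\nu')$.
Hence for $\nu\leq\nu'$ there is a \Dfn{canonical map} $P_{\nu'}\to P_\nu$, which is the identity on $B(\nu)\cap B(\nu')$ and zero elsewhere.
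Compositions of canonical maps are canonical.

\subsection{Nakayama algebras, trees and Dyck paths}

The \Dfn{resolution forest} has vertex set $\ZZ$, the parent of $i$ is $f(i)$, and siblings increase from left to right.
Thus $i$ is last if it is the rightmost child of its parent, and $i$ is a leaf if $i\notin f(\ZZ)$.

For $A\in\Prod_n$ we only use the vertices $0,\dots,n$, which form a tree with root $n$.
This is a bijection from $\Prod_n$ to ordered trees with $n$ edges~\cite[Section~3]{KMMRS}.
The labels are recovered by reading the levels from the deepest one upwards, each from left to right.
Walk around the tree from left to right, writing $U$ for a step away from the root and $D$ for a step towards it.
This gives a Dyck path $E(A)$, and $A\mapsto E(A)$ is a bijection from $\Prod_n$ to the Dyck paths of semilength $n$.
Each peak of $E(A)$ inherits the label of the corresponding leaf.

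\subsection{Combinatorial statistics on trees and Dyck paths}

The \Dfn{right branch} of a vertex $v$ consists of $v$, its last child, the last child of that child, and so on.
We call $v$ a \Dfn{$j$-spike} if its right branch has exactly $j$ vertices and the final one, the \Dfn{tip}, is the only descendant of $v$ at distance $j-1$.

A non-empty Dyck path is \Dfn{prime} if it returns to height zero only once.
The walk around a $j$-spike, including the edge to its parent, is a prime path of height $j$ that reaches this height only at its last peak.
We call such a path a $j$-spike as well. The only $1$-spike is $UD$, and the only $2$-spike is $UUDD$.

\begin{definition}
Let $E$ be a Dyck path and $j\geq1$.
\begin{enumerate}
\item A \Dfn{$(2j-1)$-pattern} of $E$ is a factor $D^j\sigma$, where $\sigma$ is a $j$-spike.
\item A \Dfn{$2j$-pattern} with \Dfn{base} $r$ is a factorization $E=P\sigma QR$, where $\sigma$ is a $j$-spike starting at height $r$, the factor $Q$ is a prime path ending in $D^{j+1}$, the prefix $P$ stays at height $<r+j$, and the suffix $R$ stays at height $\leq r+j$.
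\end{enumerate}
The \Dfn{tip} of a pattern is the last peak of $\sigma$.
\end{definition}

In generating functions for paths, $x$ marks the steps $U$.
Let $C=1+xC^2$ be the Catalan series, and define polynomials by $h_0=h_1=1$ and $h_{a+1}=h_a-xh_{a-1}$.
The paths from height $a$ to height $b$ that stay in $[0,H]$ have generating function
\begin{equation}\label{eq:strip}
x^{\max(b-a,0)}\,h_{\min(a,b)}\,h_{H-\max(a,b)}\big/h_{H+1},
\end{equation}
see~\cite[Section~10.11]{Kra}. In particular, $j$-spikes have generating function $x^j/h_{j-1}$.
The formula $h_a=(C^{-a-1}-(xC)^{a+1})/\sqrt{1-4x}$ shows that the roots of $h_a$ are $1/(4\cos^2\frac{\pi l}{a+1})$ for $1\leq l\leq a/2$, and that
\begin{equation}\label{eq:ids}
h_j^2-h_{j+r+1}h_{j-r-1}=x^{j-r}h_r^2\quad(0\leq r<j),\qquad
h_jC^{j+1}=\sum_{a=0}^jx^aC^{2a+1}.
\end{equation}
The case $r=0$ gives $h_a/h_{a+1}-h_{a-1}/h_a=x^a/(h_ah_{a+1})$.
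Since $h_a/h_{a+1}\to C$ and $Ch_j-h_{j-1}=x^jC^{j+1}$, summing over $a\geq j$ yields
\begin{equation}\label{eq:tele}
\sum_{r\geq0}\frac{x^r}{h_{j+r}h_{j+r+1}}=\frac{C^{j+1}}{h_j}.
\end{equation}

\section{$k$-regular simple modules}
\label{sec:reg}

We first treat all $d$ in terms of the Kupisch series. Afterwards we specialize to $d=1$ and pass to trees and paths.

\subsection{Description in terms of Kupisch series}

Let $A=A^{(d)}$ and $\lambda\in V$. Define $a_1\leq b_1\leq a_2\leq b_2\leq\cdots$ by
\[
a_j=\lambda_j,\quad b_j=\lambda_j+1\quad(1\leq j\leq d),\qquad a_{j+d}=F(a_j),\quad b_{j+d}=F(b_j).
\]
We call $\lambda$ \Dfn{consecutive} if $\lambda_d=\lambda_1+d-1$. In this case we also put $w_j=\lambda_1+j$ for $0\leq j\leq d$, and $w_{j+d+1}=F(w_j)$.

\begin{theorem}\label{thm:main}
For any Kupisch series and any $d,k\geq1$, the module $S_\lambda$ is $k$-regular if and only if $\lambda_d+1\notin F(\ZZ)$ and one of the following holds.
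\begin{enumerate}
\item We have $k=(d+1)m+d$ with $m\geq0$, the integers $a_1,b_1,\dots,a_m,b_m$ are last, $a_{m+1}$ is not last, and $b_j=a_j+1$ for $m<j\leq m+d$.
\item The vertex $\lambda$ is consecutive, $k=d(\ell+1)$ with $\ell\geq0$, the integers $w_0,\dots,w_{\ell-1}$ are last, $w_\ell$ is not last, and $w_{\ell+d}=w_\ell+d$.
\end{enumerate}
\end{theorem}

We prove this by computing all the groups $\Ext^i_A(S_\lambda,A)$ from an explicit resolution.
A \Dfn{frame} is any sequence of integers
\[
a_1<b_1\leq a_2<b_2\leq\dots\leq a_d<b_d\leq a_{d+1}:=F(a_1).
\]
Let $M(a,b)$ be the quotient of $P_a$ supported on $\prod_j[a_j,b_j)$.
It is projective if and only if $b_j=a_{j+1}$ for all $j$.
For $\varepsilon\in\{0,1\}^d$, let $\nu(\varepsilon)$ have $j$-th entry $a_j$ if $\varepsilon_j=0$ and $b_j$ if $\varepsilon_j=1$.
The canonical maps, with the usual signs, define a Koszul complex $K$ with $K_p=\bigoplus_{|\varepsilon|=p}P_{\nu(\varepsilon)}$.

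\begin{lemma}\label{lem:koszul}
Put $a'=(a_2,\dots,a_d,F(a_1))$ and $b'=(b_2,\dots,b_d,F(b_1))$. There is an exact sequence
\[
0\to M(a',b')\to K_d\to\dots\to K_0\to M(a,b)\to0,
\]
where $M(a',b')$ is read as zero if $F(a_1)=F(b_1)$, and is otherwise the image of the canonical map $P_{a'}\to P_b=K_d$.
\end{lemma}

\begin{proof}
Evaluate $K$ at $\mu\in V$. We have $\mu\in B(\nu)$ if and only if $\nu_1\leq\mu_1$, $\mu_d<F(\nu_1)$, and $\mu_{j-1}<\nu_j\leq\mu_j$ for $j\geq2$.
Each condition involves only one entry of $\nu$.
So the evaluated complex is a tensor product of $d$ complexes, and it is exact unless exactly one value of $\varepsilon_j$ is allowed for each $j$.
The allowed value is unique in the following cases:
\[
\begin{array}{lll}
 & \varepsilon_j=0 & \varepsilon_j=1\\
j=1: & a_1\leq\mu_1<b_1,\ \mu_d<F(a_1) & b_1\leq\mu_1,\ F(a_1)\leq\mu_d<F(b_1)\\
j\geq2: & \mu_{j-1}<a_j\leq\mu_j<b_j & a_j\leq\mu_{j-1}<b_j\leq\mu_j .
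\end{array}
\]
If $\varepsilon_j=0$ then $\mu_j<b_j\leq a_{j+1}$, which excludes $\varepsilon_{j+1}=1$, the index of $\varepsilon$ being read cyclically.
So $\varepsilon$ is constant.
The value $0$ occurs exactly for $\mu\in\prod[a_j,b_j)$, and the value $1$ exactly for $\mu\in\prod[a'_j,b'_j)$.
The homology is therefore the quotient of $P_a$, in degree $0$, and the submodule of $P_b$, in degree $d$, with these supports.
The submodule, if non-zero, is generated at $a'$.
\end{proof}

Return to the sequences attached to $\lambda$, and put $\alpha_j=b_j-a_j$, $\gamma_j=a_{j+1}-b_j$,
\[
\kappa_j=\#\{y\in(a_j,b_j]:F(y)=F(a_j)\},\qquad
\kappa'_j=\#\{y\in(b_j,a_{j+1}]:F(y)=F(b_j)\}.
\]
Thus $\kappa_j>0$ if and only if $\alpha_j>0$ and $a_j$ is not last. Likewise $\kappa_j'>0$ if and only if $\gamma_j>0$ and $b_j$ is not last.

As long as $\alpha_1,\dots,\alpha_{m+d}>0$, the numbers $a_{m+1},b_{m+1},\dots,a_{m+d},b_{m+d}$ form a frame. Call its module $M_m$, so that $M_0=S_\lambda$.
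Splicing the sequences of Lemma~\ref{lem:koszul} gives a projective resolution of $S_\lambda$, in which the complex of $M_m$ occupies the degrees $(d+1)m,\dots,(d+1)m+d$.
The resolution ends with this complex if $\alpha_{m+d+1}=0$.

\begin{proposition}\label{prop:ext}
Let $e_i=\dim\Ext^i_A(S_\lambda,A)$. Then $e_0\neq0$ if and only if $\lambda_d+1\in F(\ZZ)$.
If $\alpha_1,\dots,\alpha_{m+d}>0$ and $0<p<d$, then
\begin{align*}
e_{(d+1)m+p}&=\kappa_{m+1}\,\gamma_{m+p}\,\alpha_{m+2}\cdots\alpha_{m+d-1}&&\text{if }\gamma_{m+d}=0,\\
e_{(d+1)m+d}&=\kappa_{m+1}\,\alpha_{m+2}\cdots\alpha_{m+d}&&\text{if }\gamma_{m+d}>0,\\
e_{(d+1)(m+1)}&=\kappa'_{m+1}\,\alpha_{m+2}\cdots\alpha_{m+d}&&\text{if }\alpha_{m+d+1}>0,
\end{align*}
and each of these numbers is zero when the condition next to it fails.
\end{proposition}

\begin{proof}
To simplify notation we drop $m$ from the indices, and we write $I_j=(a_j,b_j]$.
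Fix $\mu\in V$ and put $\mu_{d+1}=F(\mu_1)$.
The space $\Hom(P_\nu,P_\mu)$ is one-dimensional if $\mu_j\leq\nu_j<\mu_{j+1}$ for all $j$, and zero otherwise.
Canonical maps induce isomorphisms between any two such spaces that are non-zero.
So $\Hom(K,P_\mu)$ is again a tensor product.

The only allowed value of $\varepsilon_j$ is $0$ when $\mu_j\leq a_j<\mu_{j+1}\leq b_j$, and it is $1$ when $a_j<\mu_j\leq b_j<\mu_{j+1}$.
For $j<d$, the value $\varepsilon_j=0$ excludes $\varepsilon_{j+1}=1$.
Hence the complex is exact, or its cohomology is one-dimensional and sits at $\varepsilon=(1^p,0^{d-p})$.
The latter happens exactly in the following cases, each of which implies $\mu\in V$:
\[
\begin{array}{ll}
p=0: & \mu_1\leq a_1,\quad \mu_{j+1}\in I_j\ (1\leq j\leq d);\\
0<p<d: & \mu_j\in I_j\ (j\leq p),\quad \mu_{p+1}\in(b_p,a_{p+1}],\quad \mu_{j+1}\in I_j\ (p<j\leq d);\\
p=d: & \mu_j\in I_j\ (1\leq j\leq d),\quad F(\mu_1)>b_d.
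\end{array}
\]
For the frame of $S_\lambda$, the first line has a solution if and only if $F(\mu_1)=\lambda_d+1$ for some $\mu_1\leq\lambda_1$.
As $\lambda_d+1\leq F(\lambda_1)$, this gives the claim on $e_0$.

In the second line we have $F(\mu_1)\geq F(a_1)\geq b_d$. So $F(\mu_1)\in I_d$ means $F(\mu_1)=F(a_1)=b_d$, and counting the solutions gives the first formula.

The other two groups are the kernel and the cokernel of the splicing map
\[
H^d\Hom(K,P_\mu)\to H^0\Hom(K',P_\mu),
\]
where $K'$ is the complex of the next frame, or zero if there is none.
The map is induced by the canonical map $P_{a'}\to P_b$, so it is an isomorphism if both sides are non-zero.
Each side vanishes unless $\mu_j\in I_j$ for $2\leq j\leq d$. Assume this.
Then the source is non-zero if and only if $\mu_1\in I_1$ and $F(\mu_1)>b_d$.
The target is non-zero if and only if $\mu_1\leq a_2$ and $F(a_1)<F(\mu_1)\leq F(b_1)$.

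So the kernel is non-zero exactly for $\mu_1\in I_1$ with $F(\mu_1)=F(a_1)>b_d$.
The cokernel is non-zero exactly for $\mu_1\in(b_1,a_2]$ with $F(\mu_1)=F(b_1)>F(a_1)$.
Counting gives the remaining formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ext} we may assume $\lambda_d+1\notin F(\ZZ)$, so that $e_0=0$ and $\gamma_d>0$.
Call $j$ \emph{open} if it is congruent modulo $d$ to some $j'\in[1,d]$ with $\gamma_{j'}>0$.
Let $\beta\geq1$ be the number of open residues. Then $\beta=1$ if and only if $\lambda$ is consecutive.

If $j\geq1$ is not open, then $b_j=a_{j+1}$.
Delete these terms $b_j$ from $a_1,b_1,a_2,\dots$ and call the result $w_0,w_1,\dots$.
This extends the earlier notation, and we have $w_0<\dots<w_{d+\beta}$ and $w_{j+d+\beta}=F(w_j)$.

If all $w_j$ are last, then all $\kappa_j$ and $\kappa'_j$ vanish, hence so do all $e_i$, and $S_\lambda$ is not regular. Neither (1) nor (2) holds in this case.
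Otherwise let $w_\ell$ be the first term that is not last.
If $w_j$ is last and $w_j<w_{j+1}$, then $F(w_j)<F(w_{j+1})$. By induction,
\begin{equation}\label{eq:strict}
w_0<w_1<\dots<w_{\ell+d+\beta}.
\end{equation}
In this range all $\alpha_j$ are positive, and $\gamma_j$ is positive exactly for open $j$.

\emph{Case 1: $w_\ell$ is the term $a_{m+1}$.}
Then $\kappa_j=\kappa'_j=0$ for $j\leq m$, while $\kappa_{m+1}>0$, and exactly $\beta$ of $\gamma_{m+1},\dots,\gamma_{m+d}$ are positive.
So the first non-zero $e_i$ has $(d+1)m<i\leq(d+1)m+d$.

Suppose that $\alpha_{m+d+1}>0$. Then $M_{m+1}$ is a non-zero submodule of the indecomposable projective $K_d$ of the frame of $M_m$.
It is a proper submodule, because one of these $\gamma_j$ is positive.
Thus the syzygy $K_d/M_{m+1}$ is not projective, $\pd S_\lambda>(d+1)m+d$, and $S_\lambda$ is not regular.

Suppose that $\alpha_{m+d+1}=0$, which is automatic if $\alpha_{m+1}=1$. Then $\kappa_{m+1}=\alpha_{m+1}$ and $\pd S_\lambda$ is finite.
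So $\pd S_\lambda$ is the largest $i$ with $e_i\neq0$, and $S_\lambda$ is regular if and only if $\sum_ie_i=1$.
\begin{itemize}
\item If $m$ is open, the only non-zero $e_i$ is $e_{(d+1)m+d}=\alpha_{m+1}\cdots\alpha_{m+d}$. This gives condition~(1). Conversely, (1) places us in this subcase, since it implies $m=0$ or $b_m\neq a_{m+1}$.
\item If $m$ is not open, exactly $\beta$ of the $e_i$ are non-zero. So $S_\lambda$ is regular if and only if $\beta=1$ and $\gamma_{m+p}=\alpha_{m+1}=\dots=\alpha_{m+d-1}=1$, where $0<p<d$ and $m+p$ is open. The degree is then $(d+1)m+p$.
\end{itemize}

\emph{Case 2: $w_\ell$ is the term $b_{m+1}$, with $m+1$ open.}
Now the first non-zero $e_i$ has $i=(d+1)(m+1)$.
We have $\pd S_\lambda=i$ if and only if $M_{m+1}$ is projective, that is, $\gamma_{m+2}=\dots=\gamma_{m+d+1}=0$.
This forces $\beta=1$ and $\kappa'_{m+1}=\gamma_{m+1}$.
Since $\gamma_{m+1}=1$ implies $\gamma_{m+d+1}=0$, the module is regular if and only if $\beta=1$ and $\gamma_{m+1}=\alpha_{m+2}=\dots=\alpha_{m+d}=1$.

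For $\beta=1$, each of the three criteria says that the $d$ differences between $w_\ell,\dots,w_{\ell+d}$ all equal $1$.
Write $\ell=(d+1)q+r$ with $0\leq r\leq d$.
If $r<d$ we are in Case~1 with $m=dq+r$, and the degree is $(d+1)m+d-r$.
If $r=d$ we are in Case~2 with $m+1=d(q+1)$.
Either way the degree equals $d(\ell+1)$, which gives~(2).
\end{proof}

\begin{example}
Let $d=2$ and take the Kupisch series $[3,3,3,2,1]$. For $\lambda=(0,2)$ we get $(a_1,b_1,a_2,b_2,a_3,b_3)=(0,1,2,3,4,5)$, and condition~(1) holds with $m=1$.
So $S_{02}$ is $5$-regular, with resolution
\[
0\to P_{35}\to P_{34}\oplus P_{25}\to P_{24}\to P_{13}\to P_{12}\oplus P_{03}\to P_{02}\to S_{02}\to0.
\]
\end{example}

\begin{corollary}
Fix $d,k\geq1$. Some algebra $A^{(d)}$ has a $k$-regular simple module if and only if $d\mid k$ or $d+1\mid k+1$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}.
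For the series $[2,\dots,2,1]$ of length $n\geq2$, the vertex $(0,\dots,d-1)$ satisfies~(2) with $\ell=n-2$. This gives all multiples of $d$.
The remaining values are $k=(d+1)m+d$ with $m=dq+r$ and $0<r<d$.
For the series $[3,\dots,3,2,1]$ of length $n=(d+2)q+r+4$, the vertex $(0,\dots,r-1,r+1,\dots,d)$ satisfies~(1), because $a_{m+1}=n-3$ is the first non-negative integer that is not last.
In both examples $F(-1)<\lambda_d+1<F(0)$.
\end{proof}

\begin{corollary}
For $d\geq3$, the category of finitely generated projective $A^{(d)}$-modules has a unique exact structure. For $d=2$ it has $2^e$ exact structures, where
\[
e=\#\{(i,j):0\leq i<n,\ \ i<j<f(i)=f(i+1),\ \ j\notin f(\ZZ)\}.
\]
For the series of $n$-LNakayama algebras, the maximum of $e$ is $\binom n2$. For the series of $n$-CNakayama algebras with $n\geq2$ fixed, $e$ is unbounded.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} forces $k\geq d$. For $k=d=2$ it says that $\lambda_1$ is not last and $\lambda_2\notin f(\ZZ)$. Now apply Enomoto's theorem.
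In the linear case $0\leq i<j<n$, and all these pairs occur for $[n,\dots,1]$.
Adding $n$ to all entries of a non-constant series strictly increases~$e$.
\end{proof}

\subsection{Description in terms of the resolution forest}

From now on $d=1$. The next result holds for every Kupisch series, linear or cyclic.

\begin{theorem}\label{thm:forest}
Let $j\geq1$. The simple module $S_i$ is
\begin{enumerate}
\item $(2j-1)$-regular if and only if $i+1$ is the tip of a $j$-spike $v$, and $v-1$ is a sibling of $v$ whose right branch has at least $j$ vertices;
\item $2j$-regular if and only if $i+1$ is the tip of a $j$-spike $v$, the vertex $v+1$ is a sibling of $v$, and $i$ is the $(j+1)$-st vertex on the right branch of $v+1$.
\end{enumerate}
For $A\in\Prod_n$, these conditions may be read in the finite tree.
\end{theorem}

\begin{proof}
Here $w_{2a}=f^a(i)$ and $w_{2a+1}=f^a(i+1)$, and condition~(1) of Theorem~\ref{thm:main} is a special case of condition~(2).
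So $S_i$ is $k$-regular if and only if $i+1$ is a leaf, $w_0,\dots,w_{k-2}$ are last, and $w_{k-1}$ and $w_k=w_{k-1}+1$ are siblings.

Suppose this holds, and put $v=w_{2j-1}$.
Then $i+1$ is the final vertex on the right branch of $v$, so it is the largest element of $f^{-(j-1)}(v)$.
It is the only element, since $f^{j-1}(i)<v$ by~\eqref{eq:strict}.
Thus $v$ is a $j$-spike, and the remaining assertions are restatements.

The converse of (2) is immediate.
For the converse of (1), let $i'$ be the $j$-th vertex on the right branch of $v-1$.
It is the largest element of $f^{-(j-1)}(v-1)$, and $f^{-(j-1)}(v)=\{i+1\}$. As $f$ is weakly increasing, $i'=i$.

Finally let $A\in\Prod_n$ and $0\leq i<n$. Then $w_1\neq n$, because $n$ is not a leaf.
An equality $w_a=n$ with $2\leq a\leq k$ would give $w_{a+1}\leq n$, contradicting~\eqref{eq:strict}.
So $w_0,\dots,w_k$ lie in $[0,n-1]$.
\end{proof}

\subsection{Description in terms of Dyck path statistics for LNakayama algebras}

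\begin{theorem}\label{thm:Dyck}
Let $A\in\Prod_n$ and $k\geq1$. Then $S_i$ is $k$-regular if and only if $E(A)$ has a $k$-pattern whose tip is labelled $i+1$.
\end{theorem}

\begin{proof}
The right branch of a vertex has at least $a$ vertices if and only if the corresponding prime factor of $E(A)$ ends in $D^a$.
This settles odd $k$, by Theorem~\ref{thm:forest}.

For $k=2j$, let the parent of $v$ have depth $r$.
The tip of $v$ has depth $r+j$, and the $(j+1)$-st vertex on the right branch of $v+1$ has depth $r+j+1$.
Their labels are consecutive if and only if the former is leftmost in its level and the latter is rightmost in its level.
These are the conditions on $P$ and $R$.
\end{proof}

\begin{example}
For $[2,3,2,2,1]$ we have $E=UD\,U\,UD\,UUDD\,D$. Its $2$-patterns have tips $3$ and $1$, so $S_2$ and $S_0$ are $2$-regular.
For $[3,3,3,2,1]$ we have $E=UD\,UUDD\,UUDD$, and the $3$-pattern with tip $1$ shows that $S_0$ is $3$-regular.
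\end{example}

We turn to enumeration. Let
\[
T_k=\sum_{n\geq0}x^n\sum_{A\in\Prod_n}t^{\reg_k(A)},\qquad
N_k=\sum_{n\geq0}x^n\sum_{A\ (n+1)\text{-LNakayama}}t^{\reg_k(A)} .
\]
Since $\reg_k$ is additive on products, $T_k=1/(1-xN_k)$.
We put $s=t-1$. As usual in inclusion--exclusion, $T_k$ then counts \Dfn{marked paths}: Dyck paths with a chosen subset of their $k$-patterns, each of weight $s$.

\begin{theorem}\label{thm:Lgf}
Let $j\geq1$.
\begin{enumerate}
\item Put $T=T_{2j-1}$, $y=xT$, $\theta=sx^j/h_{j-1}$ and $g=1+y+\dots+y^{j-1}$. Then $T$ is determined by
\[
T=1+xT^2+\frac{\theta\,y^jT}{1-\theta g}.
\]
\item We have
\[
N_{2j}=C+\frac{s\,(xC)^{2j}}{1-sx^{j+1}\Gamma_j},
\]
where
\[
\Gamma_j=\sum_{a=0}^{j-1}x^aC^{2a+1}+\Delta_j,\qquad
\Delta_j=\sum_{r=0}^{j-3}\frac{x^r(1-h_{j-r-1})}{h_{j+r}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y_a$ count the marked paths ending in $D^a$, so that $Y_0=T$ and $T=1+Y_1$.
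A $j$-spike is too low to contain a pattern, so a marked spike has weight $\theta$.
A non-empty marked path consists of a marked path, a prime factor $UE'D$ that is not a marked spike, and a run of marked spikes.
The run can be non-empty only if $E'$ ends in $D^{j-1}$.
With $\rho=\theta/(1-\theta)$ we obtain $Y_a=y(Y_{a-1}+\rho Y_{j-1})$ for $1\leq a\leq j$.
Hence $Y_a=y^aT+\rho Y_{j-1}(y+\dots+y^a)$. Solving the case $a=j-1$ and substituting gives
\begin{equation}\label{eq:Y}
Y_a=y^aT+\frac{\theta\,y^{j-1}T}{1-\theta g}\,(y+\dots+y^a)\qquad(0\leq a\leq j).
\end{equation}
The case $a=1$ is the claim.

(2) A \emph{shell} is a word $P\sigma\,U{\ast}D\,R$ with a placeholder $\ast$, where $P$, $\sigma$ and $R$ are as in a $2j$-pattern.
A path $E$ with one chosen pattern is a shell filled with a Dyck path $E'$ ending in $D^j$. Such paths $E'$ have generating function $x^jC^{j+1}$.

The tip of a pattern with base $r$ is the first point at height $r+j$, so the base determines the pattern.
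Suppose that a second pattern has base $r'>r$.
Its factor $\sigma'Q'$ stays above height $r$ and exceeds height $r+j$. So it lies in $E'$ and is a pattern of $E'$.
Conversely, every pattern of $E'$ is a pattern of $E$, since the shell stays at height $\leq r+j<r'+j$.

A path with $m\geq1$ marks therefore consists of $m$ nested shells, the innermost filled with a path ending in $D^j$.
The only constraint is that each shell except the outermost must again produce a path ending in $D^j$.
This means that $R=D^r$ or that $R$ ends in $D^j$. We call such shells \emph{inner}.

For base $r$, by~\eqref{eq:strip}, the part $P\sigma U{\ast}D$ has generating function $x^{r+j+1}/h_{j+r}$, and $R$ has generating function $h_j/h_{j+r+1}$.
By~\eqref{eq:tele}, shells thus have generating function $x^{j+1}C^{j+1}$.
For inner shells, $R$ contributes $h_j^2/h_{j+r+1}$ if $r\geq j$. If $r<j$ it contributes
\[
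1+\frac{x^{j-r}h_r^2}{h_{j+r+1}}=\frac{h_j^2}{h_{j+r+1}}+1-h_{j-r-1},
\]
by~\eqref{eq:ids}. So inner shells have generating function $x^{j+1}\Lambda_j$, where
\[
\Lambda_j=h_jC^{j+1}+\Delta_j=\Gamma_j+x^jC^{2j+1}.
\]
We conclude that
\begin{equation}\label{eq:Teven}
T_{2j}=C+\frac{sx^{2j+1}C^{2j+2}}{1-sx^{j+1}\Lambda_j}=C\,\frac{1-sx^{j+1}\Gamma_j}{1-sx^{j+1}\Lambda_j}.
\end{equation}
The formula follows from $xN_{2j}=1-1/T_{2j}$ and $1-1/C=xC$.
\end{proof}

For $k=2$ this is $N_2=C/(1-sx^2C)$, the distribution of $2$-hills found in~\cite{MRS}.

\begin{corollary}\label{cor:mean}
The total number of $k$-regular simple modules over all $(n+1)$-LNakayama algebras is the coefficient of $x^n$ in
\[
\frac{x^kC^{j-1}}{h_{j-1}\sqrt{1-4x}}\quad\text{if }k=2j-1,\qquad\qquad (xC)^k\quad\text{if }k=2j.
\]
As $n\to\infty$, the mean of $\reg_k$ is asymptotic to $n/(j4^j)$ and to $j/4^j$, respectively.
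\end{corollary}

\begin{proof}
Differentiate at $s=0$, where $\partial_sT_k=xC^2\,\partial_sN_k$.
The dominant singularity is $x=1/4$, where $C=2-2\sqrt{1-4x}+O(1-4x)$ and $h_{j-1}(1/4)=j/2^{j-1}$.
\end{proof}

\begin{corollary}\label{cor:Lbound}
The maximum of $\reg_k$ over all $n$-LNakayama algebras is
\[
\max\Big(0,\Big\lfloor\frac{n-\lceil k/2\rceil}{\lfloor k/2\rfloor+1}\Big\rfloor\Big).
\]
\end{corollary}

\begin{proof}
Let $m\geq1$, and first let $k=2j-1$.
The spikes of $m$ patterns are disjoint, each has at least $j$ steps $D$, and $j$ further steps $D$ precede the first one. So $n\geq(m+1)j$.
Conversely, $(UD)^e(U^jD^j)^{m+1}$ has at least $m$ patterns, for any $e\geq0$.
It belongs to an LNakayama algebra: an entry $c_i=1$ with $i<n-1$ would make the rightmost vertex of a level a child of the leftmost vertex of a level other than the root.

Now let $k=2j$. We have $1-h_a=x(h_0+\dots+h_{a-2})$, and $h_a/h_b$ has non-negative coefficients for $a\leq b$ by~\eqref{eq:strip}.
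So $\Gamma_j\geq C$ coefficientwise.
The coefficient of $s^m$ in $N_k$ sums $\binom{\reg_k(A)}{m}$ and equals $x^{2j+(m-1)(j+1)}C^{2j}\Gamma_j^{m-1}$.
It involves $x^{n-1}$ exactly when $n\geq j+m(j+1)$.
\end{proof}

\subsection{Enumeration for CNakayama algebras}

Following~\cite{GHJMRS}, a \Dfn{vertebra} is an integer whose residue lies on a cycle of the map induced by $f$ on $\ZZ/n\ZZ$.
The function $f$ restricts to an increasing bijection of the vertebrae.
So it sends each vertebra to the $\omega$-th next one, where $\omega\geq1$ is the number of components of the forest.
By~\cite[Proposition~1.1]{Sh1}, a CNakayama algebra has finite global dimension if and only if $f$ has a single cycle modulo $n$ and the entries $c_i$ along it sum to $n$. This is the condition $\omega=1$.

Exactly one child of each vertebra is a vertebra.
The children to its left and to its right, with their descendants, form two finite ordered forests $L$ and $R$.

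\begin{lemma}\label{lem:spine}
Fix $\omega$. Listing the pairs $(L,R)$ in the order of the vertebrae is a bijection from Kupisch series to periodic sequences of pairs of finite ordered forests, both taken up to shift.
A period of length $n$ corresponds to a period containing $n$ vertices, vertebrae included.
If $\omega\geq2$, then all $c_i\geq2$.
\end{lemma}

\begin{proof}
Say that two vertices are in the same \emph{level} if some power of $f$ identifies them.
Levels are intervals, and each contains exactly one vertebra.
Two vertices in one level compare in the same way as their ancestors that are distinct siblings.
So the pairs $(L,R)$ and $\omega$ determine the order of all vertices, and hence $f$.

Conversely, glue the forests of a periodic sequence, and order the vertices by this rule.
The levels are finite because the forests have bounded size, so the order is that of $\ZZ$.
The parent map is weakly increasing, satisfies $f(i)>i$, and commutes with the period.
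Finally, $f$ moves each level to the $\omega$-th next one, so $c_i\geq\omega$.
\end{proof}

Let $Z_k=\sum_n\frac{x^n}{n}\sum t^{\reg_k(A)}$, where the inner sum runs over the Kupisch series of $n$-CNakayama algebras of finite global dimension, counted as sequences.
By Burnside's lemma, the number of such algebras with exactly $\ell$ $k$-regular simple modules, up to isomorphism, is
\[
\sum_{m\mid\gcd(n,\ell)}\frac{\phi(m)}{m}\,[x^{n/m}t^{\ell/m}]\,Z_k,
\]
where $\phi$ is Euler's totient.

\begin{theorem}\label{thm:Cgf}
In the notation of Theorem~\ref{thm:Lgf}, with $g'=dg/dy$,
\begin{align*}
\exp(-Z_{2j-1})&=\frac{T^2}{1-\theta}\Big(1-2y-\theta\big(2-g+(j-1)y^j\big)-\frac{\theta^2y^{j+1}g'}{1-\theta g}\Big),\\
\exp(-Z_{2j})&=C^2\sqrt{1-4x}\,\big(1-sx^{j+1}\Gamma_j\big).
\end{align*}
If the global dimension is infinite, then $\reg_{2j}(A)=0$.
\end{theorem}

The last assertion also follows from Madsen's work~\cite{Mad} on simple modules of even projective dimension.

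\begin{proof}
Suppose that series are encoded by cyclic sequences of pieces with generating function $\Theta$. Then they contribute $-\log(1-\Theta)$, since one can choose the vertex $0$ in $n$ ways and the first of $m$ pieces in $m$ ways.
In particular, the series with an entry $1$ contribute $-\log(1-xN_k)=\log T_k$.
We count all marked series with $\omega=1$ and subtract this term.

Let $k=2j$, and let $S_i$ be $k$-regular with $v$ as in Theorem~\ref{thm:forest}.
Then $f^j(i+1)=f(v)=f^{j+1}(i)$, so $i+1$ and $f(i)$ are in the same level.
This forces $\omega=1$, with $i$ rightmost in its level and $i+1$ leftmost in the next.
The conditions on the tree are thus those of the linear case.
Since $i+1$ is a leaf, the whole level of $i$ descends from $v+1$, so $v+1$ is a vertebra.

Given a non-empty set of marks, cut the tree at the corresponding vertebrae $v+1$.
The nesting argument in the proof of Theorem~\ref{thm:Lgf}(2) shows that the pieces are inner shells.
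Conversely, take any periodic sequence of inner shells.
Each shell reaches no deeper than its own tip, hence stays above the tips of all shells inside it, and being inner makes the right branches long enough. So all marks are valid.
Such series therefore contribute $-\log(1-sx^{j+1}\Lambda_j)$.
By Lemma~\ref{lem:spine}, series without marks contribute $-\log(1-xC^2)$.
Now use~\eqref{eq:Teven} and $1-xC^2=C\sqrt{1-4x}$.

Let $k=2j-1$. A spike is never a vertebra, and each $L$ is an arbitrary marked path.
So a vertebra together with its left forest has weight $y$.
Walking towards the root on the right of the vertebrae, we read a cyclic word in three kinds of letters: steps $D$ between vertebrae, of weight $y$; marked spikes, of weight $\theta$; and other prime paths.
The only constraint is that each marked spike is preceded by $D^j$.

Words without a letter of the third kind contribute $-\log(1-y-\theta)$.
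Cut all other words in front of each letter of the third kind.
A piece consists of $UE'D$ and $b\geq0$ steps $D$.
If $b\geq j-1$ or $E'$ ends in $D^{j-1-b}$, it may continue with a marked spike and any word in the first two kinds of letters.
So the pieces have generating function
\[
\Psi=\frac{y}{1-y}+\frac{\theta}{1-y-\theta}\Big(\frac{y^j}{1-y}+\sum_{a=1}^{j-1}y^{j-1-a}\,xY_a\Big).
\]
We must discard the words without a letter of the first kind, which contribute $\log T-\log(1-\theta)$.
Altogether,
\[
\exp(-Z_k)=T^2(1-\Psi)(1-y-\theta)/(1-\theta).
\]
By~\eqref{eq:Y}, the sum over $a$ in $\Psi$ equals $(j-1)y^j+\theta y^{j+1}g'/(1-\theta g)$.
The formula follows because $(1-2y+y^j)/(1-y)=2-g$.
\end{proof}

For $k=2$ and $n=5$ we get three algebras with one $2$-regular simple module and one algebra with two, in agreement with the table in~\cite[Section~1]{MRS}.

\begin{corollary}\label{cor:Cbound}
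The maximum of $\reg_k$ over all $n$-CNakayama algebras is $\lfloor(n-1)/j\rfloor$ if $k=2j-1$, and $\lfloor n/(j+1)\rfloor$ if $k=2j$.
\end{corollary}

\begin{proof}
For $k=2j$ and $m\geq1$, the coefficient of $s^m$ in $Z_k$ is $x^{m(j+1)}\Gamma_j^m/m$. It involves $x^n$ exactly when $n\geq m(j+1)$.

For $k=2j-1$, the subtrees of distinct $j$-spikes are disjoint, have at least $j$ vertices, and contain no vertebra. So $j\reg_k(A)\leq n-1$.
For equality in the bound, apply Lemma~\ref{lem:spine} with $\omega=2$ and one vertebra per period.
Let $R$ consist of $\lfloor(n-1)/j\rfloor$ paths with $j$ vertices each, and let $L$ consist of the remaining vertices, as leaves.
\end{proof}

\section{Local statistics on Dyck paths}
\label{sec:local}

For large $k$, a $k$-pattern may be any of infinitely many words. We show that no other choice of bijection can avoid this.

\begin{definition}
A statistic on Dyck paths is \Dfn{local} if it is a finite sum of statistics, each counting the occurrences of a fixed non-empty word as a factor.
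The word may be \Dfn{anchored}, meaning that it is required to start at a fixed height, to be a prefix, or to be a suffix.
\end{definition}

The number of $1$-rises ($DUD$ anywhere, and $UD$ as a prefix) and the number of $2$-hills ($UUDD$ at height $0$) are local.

\begin{theorem}\label{thm:local}
There is a local statistic that, for all $n$, has the same distribution on Dyck paths of semilength $n$ as $\reg_k$ has on $\Prod_n$ if and only if $k\leq4$.
For $k\geq5$ there is no such statistic for $(n+1)$-LNakayama algebras either.
\end{theorem}

\begin{proof}
Let $G(a,b)$ count the non-negative paths from height $a$ to height $b$.
Splitting at the minimum shows that $G(a,b)\in\ZZ[x,C]$, and that
\[
G(0,a)=x^aC^{a+1},\qquad G(a,0)=C^{a+1},\qquad G(a,a)=\sum_{b=0}^ax^bC^{2b+1}.
\]
For $k=1$ and $k=3$, Theorem~\ref{thm:Dyck} gives the words $DUD$ and $DDUUDD$.
For $k=2j$ with $j\leq2$ we have $\Delta_j=0$, so $\Lambda_j=G(j,j)$.
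Then~\eqref{eq:Teven} is the generating function for occurrences of $U^{j+1}D^{j+1}$ starting at height $j$.

Now let $k\geq5$, and let $\mathcal R=\QQ[x^{\pm1},(1-4x)^{-1},\sqrt{1-4x}]$.
The series $C$ is a unit of $\mathcal R$, and a rational function in $\mathcal R$ has no finite poles other than $0$ and $1/4$.

The total number of occurrences of an anchored word has generating function in $\ZZ[x,C]$.
For a word that is not anchored, summing over the starting height gives
\[
\frac{x^cC^{e}}{1-xC^2}=\frac{x^cC^{e-1}}{\sqrt{1-4x}}
\]
for some $c\geq0$ and $e\geq2$.
So for any local statistic, the coefficient of $s=t-1$ in its generating function lies in $\mathcal R$.
Moreover, its mean is unbounded unless all its words are anchored.

If $k=2j-1$, then by Corollary~\ref{cor:mean} the coefficient of $s$ in $N_k$, and in $T_k$, is a unit of $\mathcal R$ divided by $h_{j-1}$.
As $j\geq3$, the polynomial $h_{j-1}$ has a root greater than $1/4$, so this coefficient is not in $\mathcal R$.

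If $k=2j$, the mean of $\reg_k$ is bounded in both settings, so all words must be anchored.
Two occurrences either overlap, in one of finitely many ways, or are joined by a path between fixed heights.
So the coefficient of $s^2$ lies in $\ZZ[x,C]$.
But the coefficients of $s^2$ in $N_k$ and $T_k$ are $x^{3j+1}C^{2j}\Gamma_j$ and $x^{3j+2}C^{2j+2}\Lambda_j$, which lie in $\mathcal R$ only if $\Delta_j$ does.
As $j\geq3$, the last summand of $\Delta_j$ is $x^{j-2}/h_{2j-3}$.
The smallest root of $h_{2j-3}$ is greater than $1/4$ and smaller than all roots of the other denominators.
It is therefore a pole of $\Delta_j$, and $\Delta_j\notin\mathcal R$.
\end{proof}

We end with the symmetry observed in~\cite[Section~3.2.1]{MRS}.
There an $(n+1)$-LNakayama algebra is identified with the Dyck path whose area sequence is its Kupisch series.
The $1$-rises of that path correspond to the indices $0\leq i<n$ with $c_i=c_{i-1}$, where $c_{-1}$ is read as $2$.

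\begin{theorem}\label{thm:sym}
Let $N$ count $(n+1)$-LNakayama algebras, with $x$ marking $n$, with $q$ marking $1$-regular simple modules, and with $t$ marking $1$-rises.
Put $\alpha=1-x(q-1)$, $\beta=1-x(t-1)$ and $z=C\big(x/(\alpha\beta)\big)$. Then
\[
N=1+x\Big(q-1+\frac z\beta\Big)\Big(t-1+\frac z\alpha\Big).
\]
In particular, the two statistics have a symmetric joint distribution.
\end{theorem}

\begin{proof}
Assign a letter to each $0\leq i<n$.
If $i+1$ is a leaf, write $U$ if $i$ is last and $X$ otherwise.
If $i+1$ is not a leaf, write $Y$ if $i$ is last and $D$ otherwise.
The function $f$ is determined by the increasing bijection from the last vertices in $[0,n-1]$ to the non-leaves in $[1,n]$.
So the conditions $f(i)\geq i+2$ show that we obtain, once each, the Motzkin paths with level steps $X$ and $Y$ that have no $Y$ at height zero.

The letters $X$ are the $1$-regular simple modules.
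The $1$-rises are the pairs of consecutive integers in $\{1\}\cup f([0,n])$.
Call $Y$ and $D$ \emph{closing}.
Then the $1$-rises are the adjacent pairs of closing letters, provided we append one closing letter and treat the first letter as closing.

Let $M$ count the Motzkin paths with $Y$ allowed at all heights, weighted as if followed by a closing letter.
Let $M_1$ count those that are empty or start with $Y$.
Then $M'=M+(t-1)M_1$ counts the same paths as $M$ when a closing letter also precedes them.
Define $G$ and $G'=G+t-1$ in the same way for the paths with no $Y$ at height zero.
Decomposing at the first return gives
\begin{align*}
M_1&=1+xM', & M&=M_1+xqM+x^2MM',\\
G&=1+xqG+x^2MG', & N&=1+(xq+x^2M')G'.
\end{align*}
The first equation gives $\beta M_1=1+xM$, and the second then becomes $\alpha\beta M=(1+xM)^2$.
Hence $1+xM=z$ and $M_1=z/\beta$.
The third equation reads $G(\alpha-xz)=1+x(t-1)(z-1)$.
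Since $xz^2=\alpha\beta(z-1)$, its solution is $G=z/\alpha$.
The fourth equation is now the claim.
\end{proof}

\end{document}
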